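\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jk}[1]{\langle #1\rangle}

\begin{document}
\title{Timelike Character of Thermal Equilibrium Flows\\ in Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a local Bose or Fermi field on a smooth spacetime of dimension at least three, in a state which is KMS with respect to a Killing flow and fulfills the microlocal spectrum condition. It is shown that, wherever the field is non-trivial, the Killing vector is future-directed and causal, and that it is timelike on a dense open subset. No field equation, scaling limit or analyticity is assumed. The exclusion of lightlike flows answers a question of Pinamonti, Sanders and Verch. The exclusion of spacelike flows, which also holds for ground states, extends the absence of a Hartle--Hawking equilibrium state on the Kerr exterior to arbitrary interacting fields. Along the way we prove that a two-point function in equilibrium is singular in every future lightlike direction, at least as strongly as that of a free field.
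\end{abstract}

\section{Introduction}

Thermal equilibrium of a quantum field is defined relative to a flow, by means of the KMS condition \cite{HHW67,BR97}. One usually takes it for granted that the flow is timelike. The KMS condition itself makes no reference to the causal structure, however, and several flows of physical interest are timelike only in part of spacetime. A rigid rotation in Minkowski spacetime becomes spacelike at the light cylinder, and so does the horizon generator of a Kerr black hole at some distance from the horizon. On a plane wave spacetime, the distinguished Killing field is lightlike everywhere. The question is whether such flows can have physically acceptable equilibrium states. The customary criterion of acceptability is the microlocal spectrum condition \cite{Rad96,BFK96}.

For the free scalar field, Kay and Wald \cite{KW91} excluded a Hartle--Hawking state on Kerr spacetime. For free Fermi fields, KMS states of spacelike flows can be written down, but they are singular \cite{CDN13,PSV19}. Three results which do not refer to a particular model are known to us. Trebels \cite{Tre97} treated the vacuum state on Minkowski spacetime, and Sorce \cite{Sor24} extended his argument to states with an analyticity property. Pinamonti, Sanders and Verch \cite{PSV19} worked on smooth spacetimes, and showed that a KMS state cannot be ``admissible'' at a point where the flow is spacelike.

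Admissibility demands that the two-point function be singular in all future lightlike directions. It is thus a \emph{lower} bound on the wave front set, whereas the microlocal spectrum condition is an \emph{upper} bound, and the lower bound was established in \cite{PSV19} for free and asymptotically free fields. This leaves two problems. The first is whether the microlocal spectrum condition alone excludes spacelike flows in a general interacting theory; the gap between the two kinds of hypothesis is also discussed in the note added to \cite{Sor24}. The second, posed at the end of \cite{PSV19}, is whether a state can be admissible, fulfill the microlocal spectrum condition, and be KMS with respect to a lightlike Killing flow.

We solve both problems for fields which commute or anticommute at spacelike separation. Our main result says that {\it in dimension $d\geq3$, a non-trivial local field obeying the microlocal spectrum condition can be in thermal equilibrium only with respect to a flow which is future-directed and causal everywhere, and timelike on a dense open set.} Non-triviality is meant in a very weak sense: it suffices that the expectation value of the (anti)commutator does not vanish identically on any open region. Only the two-point function enters the proof.

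Let us sketch the arguments. Denote by $\Phi(y)=\phi(y)\Omega$ the vector-valued distribution created by the field from the state, and by $L$ the generator of the flow $\xi$. The KMS condition confines the singular directions $k$ of $\Phi$ to the half-space $k(\xi)\geq0$. If $\xi$ is spacelike, part of the light cone is therefore regular. On the other hand, a commutator smeared in time has compact support in space, so its Fourier transform cannot vanish on an open set of spatial momenta. We turn this into an estimate which shows that regularity in a single future lightlike direction spreads to all directions. A sum rule then shows that a regular field in equilibrium is trivial.

If $\xi$ is lightlike, the half-space contains the whole forward cone, and a different argument is needed. We observe that $e^{-\tau L/2}\Phi$ is a smooth function for $0<\tau<\beta$. The correlation function at a single point $x$,
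\begin{equation}
G(\tau)=\big\|e^{-\tau L/2}\Phi(x)\big\|^2,\qquad 0<\tau<\beta ,
\end{equation}
is then well defined, convex and symmetric about $\beta/2$. A lightlike orbit, unlike a timelike one, can be approached by pairs of orbits which stay spacelike to each other for a fixed amount of flow time. For Bose fields this forces the even extension of $G$ to be analytic at $\tau=0$, so that $G$ is constant. For Fermi fields it forces $G=0$.

The text is arranged as follows. Section 2 fixes the setting and recalls the microlocal conditions. Section 3 contains the lower bounds on the wave front set and their consequences for spacelike and past-directed flows, including the case of Kerr spacetime. Lightlike flows are treated in Section 4, where we also state the main theorem and show by examples that its hypotheses are needed. Section 5 gives a summary. Conventions and the proofs of four lemmas are collected in the Appendices.

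\section{Preliminaries}

Let $(M,g)$ be a connected, time-oriented, smooth Lorentzian manifold of dimension $d\geq3$, and let $\xi\not\equiv0$ be a complete Killing vector field. $M$ may be an invariant open part of a larger spacetime. We write $V_x\subset T_xM$ for the closed future cone, $V^*_x\subset T^*_xM$ for its dual cone, and $\cN_x\subset V^*_x$ for the set of future lightlike covectors.

The field is a family of elements $\phi(F)$ of a unital $*$-algebra. They depend linearly on complexified test sections $F$ of a real vector bundle of finite rank, and $\phi(F)^*=\phi(\bar F)$. The flow of $\xi$ is assumed to lift to the bundle and to act by automorphisms $\alpha_t(\phi(F))=\phi(F_t)$, where $F_t$ is the push-forward of $F$. The lift may include a gauge rotation, so that a chemical potential is allowed. The field may be elementary or composite.

We consider states $\omega$ whose two-point function $\omega_2(F,F')=\omega(\phi(F)\phi(F'))$ is a distribution. With $\eps=1$ for Bose fields and $\eps=-1$ for Fermi fields, put
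\begin{equation}
C(F,F')=\omega_2(F,F')-\eps\,\omega_2(F',F).
\end{equation}
Throughout we assume \emph{locality}: every point has a convex normal neighbourhood $N$ such that $C$ vanishes on the set of pairs of points joined by a spacelike geodesic in $N$. On a strongly causal spacetime this is a consequence of Einstein causality.

\begin{defi}
Let $0<\beta<\infty$. An $\alpha_t$-invariant state $\omega$ is called \emph{$\beta$-KMS} if each function $t\mapsto\omega_2(F,F'_t)$ has a bounded continuous extension to $0\leq\operatorname{Im}t\leq\beta$ which is holomorphic in the interior and takes the value $\omega_2(F'_t,F)$ at $t+i\beta$. The case $\beta=\infty$ refers to ground states, for which we ask for a bounded holomorphic extension to the upper half-plane.
\end{defi}

Let $\Phi(F)=\pi(\phi(F))\Omega$ in the GNS representation of such a state. On the closed span of these vectors there is a self-adjoint operator $L$ with $e^{itL}\Phi(F)=\Phi(F_t)$. Let $\nu_F$ be the spectral measure of $L$ in the vector $\Phi(F)$. For $\beta=\infty$ it is supported in $[0,\infty)$. For $\beta<\infty$ the KMS condition takes the familiar form
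\begin{equation}\label{eq:KMS}
d\nu_{\bar F}(-E)=e^{-\beta E}\,d\nu_F(E).
\end{equation}
By H\"older's inequality it follows that
\begin{equation}\label{eq:Hoelder}
\big\|e^{-\tau L/2}\Phi(F)\big\|\leq\|\Phi(F)\|^{1-\tau/\beta}\,\|\Phi(\bar F)\|^{\tau/\beta},\qquad0\leq\tau\leq\beta .
\end{equation}

\begin{defi}
The field is \emph{inert} on an open set $\cO$ if, for all $F$ supported in $\cO$, one has $L\Phi(F)=0$ in the Bose case and $\Phi(F)=0$ in the Fermi case. It is \emph{active at $x$} if it is not inert on any neighbourhood of $x$.
\end{defi}

Suppose that $\beta<\infty$ or that $\xi(x)$ is spacelike. Then the field is active at $x$ as soon as $C$ does not vanish in any neighbourhood of $(x,x)$. This is obvious for Fermi fields. For an inert Bose field, $\omega_2(F,F'_t)$ and $\omega_2(F'_t,F)$ do not depend on $t$. Hence $C=0$ near $(x,x)$, by the KMS condition in the first case and by locality in the second.

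Our arguments are local and apply to each component of the field separately. Near a point $x$ with $\xi(x)\neq0$ we use a chart centred at $x$ in which $\xi$ is a constant vector, and a real frame of the bundle which is invariant under the flow. For a test function $f$ we write $\Phi(f)$ for the vector obtained from $f$ times one element of the frame. Then
\begin{equation}\label{eq:generator}
L\Phi(f)=\Phi(i\partial_\xi f),\qquad \|\Phi(f)\|\leq c\,\|f\|_{C^m},
\end{equation}
with fixed $c$ and $m$ for all $f$ supported in a fixed compact set. For real test functions $\chi$ we put
\begin{equation}
s_\chi(k)=\|\Phi(\chi e_k)\|^2,\qquad e_k(y)=e^{-ik\cdot y}.
\end{equation}
This function is continuous, non-negative and polynomially bounded.

After a linear change of coordinates, $dy^0$ is timelike at $x$. On a small convex normal neighbourhood, all causal vectors then lie in a fixed cone
\begin{equation}
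K=\{z=(z^0,\vec z\,)\in\IR^d:\ |\vec z\,|\leq a|z^0|\},
\end{equation}
and $C(y,y')$ is supported where $y'-y\in K$. If $\chi$ is supported in that neighbourhood, we have
\begin{equation}\label{eq:relative}
s_\chi(k)-\eps s_\chi(-k)=\hat c_\chi(k),\qquad c_\chi(z)=\int\chi(y)\chi(y+z)\,C(y,y+z)\,dy ,
\end{equation}
where $c_\chi$ is a distribution with compact support in $K$. Two-point functions in the relative variable, and the KMS property of their restriction to the orbit through one point, were used in \cite{GPV17} to describe local equilibrium of the free field.

\subsection{The admissibility condition of Pinamonti, Sanders and Verch}

Wave front sets of Hilbert space valued distributions are defined as in the scalar case \cite{Hoe90,SVW02}. A covector $k\neq0$ at $x$ lies outside $\WF_x(\Phi)$ if $s_\chi$ decays rapidly in an open cone $\Gamma\ni k$ for some $\chi$ with $\chi(x)\neq0$. It lies outside the Sobolev wave front set $\WF^r_x(\Phi)$ if instead
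\begin{equation}\label{eq:Sob}
\int_\Gamma\jk{p}^{2r}s_\chi(p)\,dp<\infty .
\end{equation}
For a field with several components one takes the union over the components. These sets are closed cones in $T_x^*M\setminus\{0\}$, and $\WF^r_x(\Phi)\subset\WF_x(\Phi)$. We shall use the following standard fact. If $\Gamma$ is a closed cone disjoint from $\WF^r_x(\Phi)$, then \eqref{eq:Sob} holds for \emph{all} $\chi$ supported in a sufficiently small neighbourhood of $x$. The same is true of rapid decay and $\WF_x(\Phi)$.

\begin{defi}
The state fulfills the \emph{microlocal spectrum condition at $x$} if $\WF_x(\Phi)\subset V^*_x$. It is \emph{admissible at $x$} if $\WF_x(\Phi)\supset\cN_x$.
\end{defi}

Since $s_\chi(k)$ is the Fourier transform of $(\chi\otimes\chi)\omega_2$ at $(-k,k)$, the first condition follows from the one imposed on $\omega_2$ in \cite{Rad96,BFK96}. The second is the definition of \cite{PSV19}. Both statements hold up to the sign convention for the Fourier transform. The next lemma is known from \cite{SV00,PSV19}, and a short proof is included in Appendix B.

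\begin{lemma}\label{lem:half}
If $\omega$ is $\beta$-KMS, $0<\beta\leq\infty$, and $\xi(x)\neq0$, then $k(\xi)\geq0$ for all $k\in\WF_x(\Phi)$.
\end{lemma}

\section{Singularities of local fields in equilibrium}

We now show that locality supplies the lower bound which was assumed in \cite{PSV19}. The first step does not involve the flow or the KMS condition.

\subsubsection*{The directions of the singularities}

A positive tempered measure $\mu$ on $\IR^d$ will be called \emph{causal} if $\mu-\eps\check\mu$ is the Fourier transform of a distribution supported in $K$. Here $\check\mu$ is the reflection of $\mu$ at the origin. By \eqref{eq:relative}, $s_\chi(k)\,dk$ is causal. The property is preserved by dilations and by multiplication with $|k|^2$. The following estimate quantifies a support property of the kind familiar from the work of Jost, Lehmann and Dyson \cite{JL57,Dys58}. It is proved in Appendix B.

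\begin{lemma}\label{lem:est}
Let $0<\delta<1$ and $\Gamma=\{k:k_1\geq\delta|k|\}$. For all $n>0$ and $\eta>0$ there is a constant $A$ such that every causal measure obeys
\begin{equation}\label{eq:est}
\mu(\{1\leq|k|\leq2\})\leq\eta\int\jk{k}^{-n}d\mu+A\int_{\IR^d\setminus\Gamma}\jk{k}^{-n}d\mu .
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:directions}
Let $r\in\IR$ and let $v\in T_xM$ be spacelike. If $k(v)>0$ for all $k\in\WF^r_x(\Phi)$, then $\WF^r_x(\Phi)$ is empty.
\end{theorem}

\begin{proof}
Choose the coordinates so that $v=\partial_1$ and $dy^0$ is timelike at $x$. By compactness, $\WF^r_x(\Phi)$ lies in the interior of the cone $\Gamma$ of Lemma \ref{lem:est} if $\delta$ is small. Take $\chi$ with $\chi(x)\neq0$ and small support. Fix an integer $l\geq0$ with $\gamma=2l-2r>0$, and consider the causal measure $d\mu=|k|^{2l}s_\chi(k)\,dk$. Then
\[
J:=\int_{\IR^d\setminus\Gamma}\jk{k}^{-\gamma}d\mu<\infty ,
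\]
and we have to show that the integral over all of $\IR^d$ is finite as well.

Choose $p>0$ with $\int\jk{k}^{-\gamma-p}d\mu<\infty$, and put $n=\gamma+p+1$. For $0<t\leq1$ let $w_t(R)=R^{-\gamma}(1+tR)^{-p}$. There is a constant $B$, independent of $t$ and $k$, with
\begin{equation}\label{eq:sum}
\sum_{j\geq0}w_t(2^j)\,\jk{2^{-j}k}^{-n}\leq B\,w_t(\jk{k}).
\end{equation}
Indeed, the $j$-th term is at most $(\jk{k}/2^j)^{\gamma}w_t(\jk{k})$ if $2^j\geq\jk{k}$. Otherwise it is at most $(2^j/\jk{k})\,w_t(\jk{k})$, because $\jk{2^{-j}k}\geq2^{-j}\jk{k}$.

Apply Lemma \ref{lem:est} with $\eta=1/(2B)$ to the dilates of $\mu$. This gives
\[
\mu(\{2^j\leq|k|\leq2^{j+1}\})\leq\frac1{2B}\int\jk{2^{-j}k}^{-n}d\mu+A\int_{\IR^d\setminus\Gamma}\jk{2^{-j}k}^{-n}d\mu .
\]
We multiply by $w_t(2^j)$ and sum over $j\geq0$. Since $w_t$ is decreasing, \eqref{eq:sum} shows that the finite quantity $I_t=\int w_t(\jk{k})\,d\mu$ satisfies
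\[
I_t\leq\mu(\{|k|\leq1\})+\tfrac12I_t+ABJ .
\]
Thus $I_t$ is bounded as $t\to0$, and monotone convergence gives $\int\jk{k}^{-\gamma}d\mu<\infty$.
\end{proof}

\begin{coro}\label{cor:cone}
If $\WF^r_x(\Phi)$ is non-empty and contained in $V^*_x$, then it contains $\cN_x$.
\end{coro}

\begin{proof}
Suppose that $\ell\in\cN_x$ is not in $\WF^r_x(\Phi)$, and let $u$ be a future lightlike vector with $\ell(u)=0$. The only elements of $V^*_x$ which annihilate $u$ are multiples of $\ell$. Hence $k(u)>0$ on $\WF^r_x(\Phi)$. By compactness the same holds for a spacelike vector close to $u$, and Theorem \ref{thm:directions} gives a contradiction.
\end{proof}

\subsubsection*{The strength of the singularities}

It remains to see that there are singularities at all. On Minkowski spacetime, a result of this type was derived from the spectrum condition in \cite{Ver99}. We use the KMS condition instead. Put
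\begin{equation}
r_0=-\frac{d-2}{2}\quad\text{(Bose)},\qquad r_0=-\frac{d-1}{2}\quad\text{(Fermi)}.
\end{equation}
For the free scalar and Dirac fields in the vacuum, $\WF^r_x(\Phi)$ is empty precisely when $r<r_0$. So the next theorem is a sharp thermal counterpart of the K\"all\'en--Lehmann bound. It rests on the following version of the $f$-sum rule, proved in Appendix B.

\begin{lemma}\label{lem:fsum}
Let $q\geq0$ be the Fourier transform of a distribution with compact support in $K$. If $\int\jk{k}^{-(d-1)}q(k)\,dk<\infty$, then $q(0)=0$.
\end{lemma}

\begin{theorem}\label{thm:strength}
Let $\omega$ be $\beta$-KMS, $0<\beta\leq\infty$, and let $\xi(x)\neq0$. If the field is active at $x$, then $\WF^{r_0}_x(\Phi)$ is not empty.
\end{theorem}

\begin{proof}
Suppose that it is empty. Then $\int\jk{k}^{2r_0}s_\chi(k)\,dk<\infty$ for all real $\chi$ supported in some neighbourhood of $x$.

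In the Fermi case, Lemma \ref{lem:fsum} applies to $q(k)=s_\chi(k)+s_\chi(-k)$ by \eqref{eq:relative}. It gives $\Phi(\chi)=0$.

In the Bose case we consider
\[
Q(f)=\langle\Phi(f),L\Phi(f)\rangle+\langle\Phi(\bar f),L\Phi(\bar f)\rangle=C(\bar f,i\partial_\xi f),
\]
where the second equality follows from \eqref{eq:generator}. For $\beta<\infty$, \eqref{eq:KMS} gives $Q(f)=\int E(1-e^{-\beta E})\,d\nu_f(E)$. For $\beta=\infty$ we have $L\geq0$. In both cases $Q(f)\geq0$, and $Q(f)=0$ implies $L\Phi(f)=0$.

As in \eqref{eq:relative}, the function $q(k)=Q(\chi e_k)$ is the Fourier transform of a distribution with compact support in $K$. Moreover $L\Phi(\chi e_k)=k(\xi)\Phi(\chi e_k)+i\Phi((\partial_\xi\chi)e_k)$, so that
\[
q(k)\leq\text{const}\cdot\jk{k}\sum_\pm\big(s_\chi(\pm k)+s_{\partial_\xi\chi}(\pm k)\big).
\]
Since $2r_0=1-(d-1)$, Lemma \ref{lem:fsum} applies and gives $Q(\chi)=0$.

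In either case the field is inert near $x$, contrary to the assumption.
\end{proof}

\begin{coro}\label{cor:adm}
Let $\omega$ be $\beta$-KMS, $0<\beta\leq\infty$, and let $\xi(x)\neq0$. If the microlocal spectrum condition holds at $x$, the following statements are equivalent:
\begin{itemize}
\item[(i)] The field is active at $x$.
\item[(ii)] $\WF^{r_0}_x(\Phi)\supset\cN_x$.
\item[(iii)] $\omega$ is admissible at $x$.
\end{itemize}
\end{coro}

\begin{proof}
Theorem \ref{thm:strength} and Corollary \ref{cor:cone} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. If the field is inert near $x$, then $\partial_\xi\Phi=0$ there, so $k(\xi)=0$ on $\WF_x(\Phi)$. Since $\cN_x$ spans $T^*_xM$, the state is then not admissible at $x$.
\end{proof}

\subsubsection*{Spacelike and past-directed flows}

We can now show that the microlocal spectrum condition fails wherever the flow leaves the future cone. It fails already at the leading order of the singularity.

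\begin{theorem}\label{thm:spacelike}
Let $\omega$ be $\beta$-KMS, $0<\beta\leq\infty$. Suppose that $\xi(x)\notin V_x$ and that the field is active at $x$. Then:
\begin{itemize}
\item[(i)] For every $r$, the set $\WF^r_x(\Phi)$ is either empty or not contained in $V^*_x$. For $r\geq r_0$ it is not contained in $V_x^*$. In particular, the microlocal spectrum condition fails at $x$.
\item[(ii)] If $\omega'$ is any state fulfilling the microlocal spectrum condition at $x$, then $\omega_2-\omega'_2$ is not a bounded function on any neighbourhood of $(x,x)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\xi(x)\notin V_x$, there is $\ell\in\cN_x$ with $\ell(\xi)<0$. By Lemma \ref{lem:half}, $\ell\notin\WF^r_x(\Phi)$ for all $r$. So (i) follows from Corollary \ref{cor:cone} and Theorem \ref{thm:strength}.

Suppose that the difference in (ii) is bounded near $(x,x)$. For $\chi$ of small support, $s_\chi-s'_\chi$ is then the Fourier transform of a bounded function of compact support. Given $k_*\notin V^*_x$, choose a symbol $b\geq0$ of order $2r_0$ which is supported in a closed cone meeting $V_x^*$ only at $0$, and which equals $\jk{k}^{2r_0}$ for large $k$ in a cone around $k_*$. Decompose it dyadically, $b=\sum_jb_j$ with $b_j\geq0$. The Fourier transform of $b_j$ has $L^1$-norm $O(2^{2r_0j})$, whence $\int b_j(s_\chi-s'_\chi)\,dk=O(2^{2r_0j})$. Since $r_0<0$ and $\int b\,s'_\chi\,dk<\infty$, we obtain $\int b\,s_\chi\,dk<\infty$. Thus $\WF^{r_0}_x(\Phi)\subset V^*_x$, contradicting (i).
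\end{proof}

Part (ii) says that the square of the field cannot be renormalized by point splitting against any regular reference state.

\begin{coro}\label{cor:Kerr}
Let $M$ be the exterior of a rotating Kerr black hole and let $\xi\not\equiv0$ be any Killing field. There is no KMS or ground state for $\xi$ which fulfills the microlocal spectrum condition on $M$ and whose (anti)commutator function $C$ has the diagonal in its support. The same holds for rigid rotations $\xi=\partial_t+\Omega_0\partial_\varphi$, $\Omega_0\neq0$, on Minkowski spacetime.
\end{coro}

\begin{proof}
In each case $\xi$ is a constant linear combination of $\partial_t$ and $\partial_\varphi$. If $\partial_\varphi$ occurs, $\xi$ is spacelike far from the axis. Otherwise it is spacelike in the ergoregion. At such a point the field is active, and Theorem \ref{thm:spacelike} applies.
\end{proof}

\section{KMS States for Lightlike Flows}

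From now on the temperature is positive, i.e.\ $\beta<\infty$. We begin with a smoothing property of imaginary time translations. It is a smooth analogue of part of the relativistic KMS condition of Bros and Buchholz \cite{BB94}.

\begin{lemma}\label{lem:smooth}
Let $\omega$ be $\beta$-KMS and fulfill the microlocal spectrum condition at a point $x$ with $\xi(x)\neq0$. There is a neighbourhood of $x$ on which $\Psi_\tau=e^{-\tau L/2}\Phi$ is a smooth vector-valued function for all $0<\tau<\beta$. Each derivative of $\Psi_\tau$ is bounded there, uniformly for $\tau$ in compact subsets of $(0,\beta)$.
\end{lemma}

\begin{proof}
Let $u\in T_xM$ be future timelike. The half-space $\{k(u)\leq0\}$ is disjoint from $\WF_x(\Phi)$. If $\chi$ has small support and equals $1$ near $x$, then $s_\chi$ decays rapidly on this half-space and is polynomially bounded everywhere. Hence $s_\chi(k)s_\chi(-k)$ decays rapidly in all directions. By \eqref{eq:Hoelder},
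\[
\|\Psi_\tau(\chi e_k)\|^2\leq s_\chi(k)^{1-\tau/\beta}\,s_\chi(-k)^{\tau/\beta},
\]
so the left hand side decays rapidly, locally uniformly in $\tau\in(0,\beta)$. Fourier inversion gives the claim.
\end{proof}

Now let $\xi(x)$ be lightlike. By a linear change of the chart we obtain coordinates $y=(v,u,z)\in\IR\times\IR\times\IR^{d-2}$ in which $x=0$, $\xi=\partial_v$, and $g=2\,du\,dv-|dz|^2$ at $x$. Fix a unit vector $e\in\IR^{d-2}$, and put
\begin{equation}
B_\pm=\{|v|<1,\ |u|<1,\ |z\mp2e|<1\},\qquad D_\eta(v,u,z)=(\eta v,\eta^2u,\eta z).
\end{equation}
Transversally to the orbit, $D_\eta$ is the scaling of the Penrose limit \cite{Pen76}. The geometric fact which we need is proved in Appendix B.

\begin{lemma}\label{lem:geom}
Suppose that $\xi(x)$ is lightlike and that $x$ is a critical point of $g(\xi,\xi)$. There are $t_0,\eta_0>0$ such that every point of $D_\eta B_-$ is spacelike to every point of $D_\eta B_++t\xi$, for all $|t|\leq t_0$ and $0<\eta\leq\eta_0$.
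\end{lemma}

It is essential that $t_0$ does not depend on $\eta$. This allows us to carry analyticity across the real axis over to coinciding points.

\begin{prop}\label{prop:null}
Let $\omega$ be $\beta$-KMS and fulfill the microlocal spectrum condition at $x$. Suppose that $\xi(x)$ is lightlike and that $x$ is a critical point of $g(\xi,\xi)$. Then $\Psi_{\beta/2}(x)$ and all derivatives of $\Psi_{\beta/2}$ at $x$ lie in the kernel of $L$ in the Bose case, and vanish in the Fermi case.
\end{prop}

\begin{proof}
The coordinate derivatives of $\Phi$ satisfy the same hypotheses as $\Phi$. It is therefore enough to treat $\Psi_{\beta/2}(0)$.

Let $n$ be an integer, to be fixed below. Choose real functions $f_\pm\in\cD(B_\pm)$ with $\int f_\pm(y)\,y^\alpha dy=\delta_{\alpha,0}$ for $|\alpha|<n$. They exist because the monomials are linearly independent on $B_\pm$. The functions
\[
f^\eta_\pm=\eta^{-(d+1)}f_\pm\circ D_\eta^{-1}
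\]
satisfy the same moment conditions and are supported within a distance $O(\eta)$ of the origin. By Lemma \ref{lem:smooth} and Taylor's formula,
\begin{equation}\label{eq:approx}
\Psi_\tau(f^\eta_\pm)=\Psi_\tau(0)+O(\eta^n),
\end{equation}
locally uniformly in $\tau\in(0,\beta)$. Define
\[
F_\eta(t)=
\begin{cases}
\langle\Phi(f^\eta_-),e^{itL}\Phi(f^\eta_+)\rangle, & 0\leq\operatorname{Im}t\leq\beta,\\[2pt]
\eps\,\langle\Phi(f^\eta_+),e^{-itL}\Phi(f^\eta_-)\rangle, & -\beta\leq\operatorname{Im}t<0 .
\end{cases}
\]
Here a factor $e^{-\tau L}$ is understood to be divided equally between the two vectors. Both expressions are holomorphic in the open strips and continuous up to the real axis. Their difference at real $t$ is $C(f^\eta_-,(f^\eta_+)_t)$, which vanishes for $|t|\leq t_0$ by Lemma \ref{lem:geom}. By Morera's theorem, $F_\eta$ is holomorphic in the disc $|t|<\rho=\min(t_0,\beta)$. By \eqref{eq:Hoelder} and \eqref{eq:generator}, it obeys there
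\begin{equation}\label{eq:poly}
|F_\eta(t)|\leq c_n\,\eta^{-p},\qquad p=2(d+1+2m).
\end{equation}
Neither $\rho$ nor $p$ depends on $n$.

Let $\Delta$ be the closed disc of radius $\rho/8$ around $i\rho/4$. By the two-constants theorem \cite{Ran95}, there is $\theta\in(0,1)$ such that every holomorphic function $H$ on $|t|<\rho$ satisfies
\[
\sup_{|t|\leq\rho/2}|H|\leq\Big(\sup_\Delta|H|\Big)^{\theta}\Big(\sup_{|t|<\rho}|H|\Big)^{1-\theta}.
\]
On $\Delta$, \eqref{eq:approx} gives $F_\eta-F_{\eta/2}=O(\eta^n)$. Together with \eqref{eq:poly} this yields $F_\eta-F_{\eta/2}=O(\eta^{n\theta-p})$ on $|t|\leq\rho/2$. We now fix $n>p/\theta$. Then $F_{2^{-j}}$ converges uniformly to a function $F$ which is holomorphic for $|t|<\rho/2$. By \eqref{eq:approx},
\begin{equation}\label{eq:FG}
F(i\tau)=G(\tau),\qquad F(-i\tau)=\eps\,G(\tau)\qquad(0<\tau<\rho/2),
\end{equation}
where $G(\tau)=\|\Psi_\tau(0)\|^2$.

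Let $\nu$ be the spectral measure of $L$ in the vector $\Psi_{\beta/2}(0)$. Since functions of $L$ are closed operators, \eqref{eq:approx} implies $\Psi_\tau(0)=e^{(\beta/2-\tau)L/2}\Psi_{\beta/2}(0)$. Since $f^\eta_+$ is real, \eqref{eq:KMS} gives $\|\Psi_\tau(f_+^\eta)\|=\|\Psi_{\beta-\tau}(f_+^\eta)\|$, and hence $G(\tau)=G(\beta-\tau)$. Therefore
\[
G(\tau)=\int\cosh\big((\beta/2-\tau)E\big)\,d\nu(E),\qquad0<\tau<\beta .
\]
In the Fermi case, \eqref{eq:FG} gives $G(0^+)=0$, so $\nu=0$. In the Bose case it gives $G'(0^+)=0$. By monotone convergence this means $\int E\sinh(\beta E/2)\,d\nu(E)=0$, so $\nu$ is concentrated at $E=0$.
\end{proof}

We are ready to state the main result.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $0<\beta<\infty$, and let $\omega$ be a $\beta$-KMS state of a local Bose or Fermi field with respect to the Killing field $\xi$. Suppose that, at every point of an open set $\cO$, the field is active and the microlocal spectrum condition holds. Then $\xi(x)\in V_x$ for all $x\in\cO$, and $\xi$ is timelike on a dense open subset of $\cO$.
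\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:spacelike}. If the second were false, then $g(\xi,\xi)=0$ on a non-empty open subset of $\cO$. The zeros of a non-trivial Killing field are nowhere dense, so $\xi$ is lightlike on a smaller open set $\cO'$. Proposition \ref{prop:null} applies at each point of $\cO'$. For $f$ supported in a small open part of $\cO'$, it shows that $e^{-\beta L/4}\Phi(f)$ lies in the kernel of $L$, respectively vanishes. The same is then true of $\Phi(f)$. So the field is inert there, which is a contradiction.
\end{proof}

If $\xi$ is lightlike at some point of $\cO$, then $g(\xi,\xi)$ has a local minimum there, and Proposition \ref{prop:null} still gives a conclusion to infinite order at that point. The question raised in \cite{PSV19} has the following answer.

\begin{coro}\label{cor:PSV}
If $\xi$ is lightlike on a non-empty open set $\cO$, then no KMS state of a local field at positive temperature is admissible and fulfills the microlocal spectrum condition on $\cO$.
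\end{coro}

\begin{proof}
By Corollary \ref{cor:adm} the field would be active on $\cO$, contradicting Theorem \ref{thm:main}.
\end{proof}

This applies to lightlike translations of Minkowski spacetime, and to the covariantly constant lightlike field of a plane wave.

\subsubsection*{Necessity of the hypotheses}

The Minkowski vacuum is a ground state for future lightlike translations, so $\beta<\infty$ is needed in Theorem \ref{thm:main}. The Fermi states of \cite{PSV19} show that the microlocal spectrum condition is needed. For $d=2$, a thermal state of the chiral current $j(y^0-y^1)$ fulfills the microlocal spectrum condition and is KMS for every translation with $\xi^0>\xi^1$. This includes lightlike and spacelike translations.

Finally, Corollary \ref{cor:PSV} fails without locality. Let $\xi$ be a constant future lightlike vector on Minkowski spacetime, and let $w_0$ be the characteristic function of $\{k\in V^*:k(\xi)\geq|k|^{1/2}\}$. Put $w(k)=w_0(k)+e^{\beta k(\xi)}w_0(-k)$, and consider the quasifree state with
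\[
\Phi(f)(k)=w(k)^{1/2}\hat f(-k)\quad\text{in }L^2(\IR^d).
\]
Here $L$ is multiplication by $k(\xi)$, and the relation $w(-k)=e^{-\beta k(\xi)}w(k)$ gives \eqref{eq:KMS}. The second term of $w$ decays rapidly, so $\WF_x(\Phi)=V^*\setminus\{0\}$ for all $x$. This state is admissible and fulfills the microlocal spectrum condition.

\section{Summary and outlook}

We have seen that the timelike character of an equilibrium flow need not be postulated. In three or more dimensions it follows from positivity, locality and the microlocal spectrum condition for the two-point function, apart from a nowhere dense set on which the flow may be lightlike. In particular, interactions cannot restore a regular equilibrium state on the whole exterior of a rotating black hole. We have also seen that the lower bound on the wave front set used in \cite{PSV19} is, for active local fields in equilibrium, a consequence of the usual upper bound.

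Some questions lie beyond our results. For the free field, Kay and Wald also exclude invariant states on Kerr spacetime which are not assumed to be KMS, and we have not extended that statement. At a nowhere dense set of lightlike points, such as a degenerate horizon, we obtain only the vanishing to infinite order described in Proposition \ref{prop:null}. It would also be interesting to know whether a version of Theorem \ref{thm:main} holds for nets of local von Neumann algebras, with local normality in place of the microlocal spectrum condition.

\appendix
\section{Notation and Conventions}

The signature of $g$ is $(+,-,\ldots,-)$, and lightlike vectors are non-zero. The dual cone is $V_x^*=\{k:k(v)\geq0\text{ for all }v\in V_x\}$. In a chart, $|k|$ is the Euclidean norm, $\jk{k}=(1+|k|^2)^{1/2}$, and $k\cdot y=\sum_\mu k_\mu y^\mu$. We use the Fourier transform $\hat f(k)=\int f(y)e^{-ik\cdot y}dy$. Scalar products are linear in the second entry, so that $\langle\Phi(F),\Phi(F')\rangle=\omega_2(\bar F,F')$.

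\section{Proofs of some lemmas}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:half}}]
Let $\kappa=k(\xi)\leq-\delta|k|$ with $\delta>0$, and let $f=\chi e_k$. By \eqref{eq:generator},
\[
(L-\kappa)^n\Phi(f)=\Phi\big(((i\partial_\xi)^n\chi)\,e_k\big),
\]
which has norm at most $c_n\jk{k}^m$. Hence $\nu_f([\kappa/2,\infty))\leq c_n^2\jk{k}^{2m}(2/|\kappa|)^{2n}$ for every $n$. The remaining part $\nu_f((-\infty,\kappa/2))$ vanishes if $\beta=\infty$. Otherwise it is at most $e^{\beta\kappa/2}\|\Phi(\bar f)\|^2$, by \eqref{eq:KMS}. So $s_\chi$ decays rapidly in the cone $k(\xi)\leq-\delta|k|$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:est}}]
We first show that a causal measure $\mu$ supported in $\Gamma$ is supported at the origin. Let $\mu-\eps\check\mu=\hat c$, and let $h\in\cD(\IR)$ be even with $\hat h\geq0$. The distribution $\int c(z^0,\vec z\,)h(z^0)\,dz^0$ on $\IR^{d-1}$ has compact support, so its Fourier transform is entire. Up to a constant, this transform is the image of the measure $\hat h(k_0)(\mu-\eps\check\mu)$ under $k\mapsto\vec k$. It vanishes on the open set $\{|k_1|<\delta|\vec k|\}$, which is not empty because $d\geq3$. So it vanishes identically. Now $\check\mu$ has no mass in $\{k_1>0\}$, and therefore $\hat h(k_0)\mu=0$ on this half-space. As $\hat h$ can be made positive at any given point, $\mu(\{k_1>0\})=0$. Since $\Gamma\cap\{k_1\leq0\}=\{0\}$, the claim follows.

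Suppose now that \eqref{eq:est} fails for every $A$. After normalization we obtain causal measures $\mu_j$ with
\[
\mu_j(\{1\leq|k|\leq2\})=1,\qquad\int\jk{k}^{-n}d\mu_j\leq\frac1\eta,\qquad\int_{\IR^d\setminus\Gamma}\jk{k}^{-n}d\mu_j\to0 .
\]
A subsequence converges vaguely to a positive measure $\mu$. By the uniform bound it also converges in the sense of tempered distributions, so $\mu$ is causal. The limit has no mass in the open set $\IR^d\setminus\Gamma$, and it has mass at least $1$ in the compact set $\{1\leq|k|\leq2\}$. This contradicts the first part.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:fsum}}]
Let $q=\hat c$. Choose even test functions $h\in\cD((-1,1))$ and $b\in\cD(\IR^{d-1})$ with $\hat h\geq0$, $\hat h(0)>0$, and $b=1$ for $|\vec z\,|\leq a+1$. For every $R>0$ the functions $h(Rz^0)$ and $h(Rz^0)b(R\vec z\,)$ agree in a neighbourhood of $K$. Evaluating $c$ on both, we find
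\[
\int q(k_0,0)\,\hat h(k_0/R)\,dk_0=(2\pi R)^{-(d-1)}\int q(k)\,\hat h(k_0/R)\,\hat b(\vec k/R)\,dk .
\]
The right hand side is bounded by a constant times $\int q(k)(R^2+|k|^2)^{-(d-1)/2}dk$. This tends to $0$ as $R\to\infty$, by dominated convergence. Fatou's lemma gives $\int q(k_0,0)\,dk_0=0$, and $q(0)=0$ follows by continuity.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:geom}}]
The components of $g$ do not depend on $v$, and Killing's equation gives $\nabla_\xi\xi=-\frac12\operatorname{grad}g(\xi,\xi)$. Hence the orbit $\gamma(t)=(t,0,0)$ is an affinely parametrized lightlike geodesic, and $g(\xi,\cdot)=du$ along it.

On a convex normal neighbourhood of $x$, let $\sigma(y,y')=\frac12g(\exp_y^{-1}y',\exp_y^{-1}y')$ be the world function. It is smooth, and it is negative exactly for spacelike separated points. At $y=\gamma(v)$, $y'=\gamma(v')$ it vanishes, and its differentials in $y'$ and $y$ are $(v'-v)\,du$ and $-(v'-v)\,du$ respectively. Write $y=(v,w)$ and $y'=(v',w')$, with $w=(u,z)$ and $w'=(u',z')$. Taylor expansion in $(w,w')$ gives
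\[
\sigma(y,y')=(v'-v)(u'-u)+P_{v,v'}(w,w')+O(|w|^3+|w'|^3).
\]
Here $P_{v,v'}$ is a quadratic form depending smoothly on $(v,v')$, and $P_{0,0}(w,w')=-\frac12|z'-z|^2$.

For $y\in D_\eta B_-$ and $y'\in D_\eta B_++t\xi$, with $\eta\leq1$, we have
\[
|z'-z|\geq2\eta,\qquad|u'-u|\leq2\eta^2,\qquad|w|,|w'|\leq4\eta,\qquad|v|,|v'|\leq|t|+\eta .
\]
Consequently
\[
\sigma(y,y')\leq-2\eta^2+\text{const}\cdot(|t|+\eta)\,\eta^2 ,
\]
which is negative when $|t|$ and $\eta$ are sufficiently small.
\end{proof}

\end{document}
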